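\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, fullpage}

\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\CM{{\mathcal M}}
\newcommand\CN{{\mathcal N}}
\newcommand\FB{{\mathfrak B}}
\newcommand\BBZ{{\mathbb Z}}
\newcommand\sm{\setminus}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}

\subjclass[2020]{Primary 20F55, 52C35, 14N20; Secondary 13N15}
\keywords{Reflection arrangements, multiarrangements, inductive freeness}

\begin{document}

\title{On inductively free reflection multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoge and R\"ohrle determined the inductively free reflection arrangements,
building on the theorem of Barakat and Cuntz for Coxeter groups.
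We study the same question for higher multiplicities.
We prove that every Coxeter arrangement, endowed with any multiplicity
invariant under the group, is inductively free.
For every $k\ge0$ we then classify the inductively free multiarrangements
$(\CA(W),k\omega+1)$, where $\omega$ is the order multiplicity and $W$ is
a well-generated complex reflection group with no factor $G_{25}$,
$G_{26}$ or $G_{32}$. The answer does not depend on $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group and let $\CA(W)$ be its
reflection arrangement. Hoge and R\"ohrle \cite[Thm.~1.1]{HR15} proved
that $\CA(W)$ is inductively free precisely when no irreducible factor of
$W$ is $G(r,r,\ell)$ with $r,\ell\ge3$, $G_{24}$, $G_{27}$, $G_{29}$,
$G_{31}$, $G_{33}$ or $G_{34}$. The case of Coxeter groups is due to
Barakat and Cuntz \cite{BC}, who treated the exceptional types by computer.
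Inductive freeness has since been decided for restrictions of reflection
arrangements \cite{AHR} and for ideal subarrangements of Weyl
arrangements \cite{CRS}, and it passes to Ziegler restrictions \cite{HR22}.

The arrangement $\CA(W)$ belongs to an infinite family of free
multiarrangements. Coxeter arrangements are free for every constant
multiplicity, by Terao \cite{T}, and for every $W$-invariant multiplicity,
by Abe, Terao and Wakamiko \cite{ATW12}. For well-generated $W$, Hoge,
Mano, R\"ohrle and Stump \cite{HMRS} showed that $k\omega+1$ is a free
multiplicity for all $k\ge0$. Here $\omega(H)$ is the order of the
pointwise stabilizer of $H$.

Less is known about the inductive freeness of these multiarrangements,
in the sense of \cite{ATW08}. Conrad and R\"ohrle \cite{CR} proved it for
constant multiplicities in type $A$; see also \cite{HR22}.
Addition and deletion are applied to monomial groups in \cite{HMRS} and
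\cite{D}. As far as we know, the question has remained open for every
exceptional Coxeter group of rank at least $4$ and every constant
multiplicity greater than $1$. Our main result settles the real case.

\begin{theorem}\label{main}
Let $W$ be a finite Coxeter group and let
$\nu:\CA(W)\to\BBZ_{\ge0}$ be $W$-invariant.
Then $(\CA(W),\nu)$ is inductively free.
\end{theorem}

Our second result carries the classification of \cite{HR15} from $k=0$
to arbitrary $k$.

\begin{theorem}\label{main2}
Let $W$ be a product of irreducible well-generated complex reflection
groups other than $G_{25}$, $G_{26}$ and $G_{32}$, and let $k\ge0$.
Then $(\CA(W),k\omega+1)$ is inductively free if and only if no factor is
$G(r,r,\ell)$ with $r,\ell\ge3$, $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$
or $G_{34}$.
\end{theorem}

For $k>0$ we do not decide the three excluded groups, nor the groups of
rank at least $3$ which are not well-generated.

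The main new tool is Proposition \ref{prop:slab}, a case-free construction
of chains of free subarrangements in all restrictions of a Weyl
arrangement. The resulting family is closed under the restrictions that
occur along its chains. On its own this gives a uniform proof that Weyl
arrangements are hereditarily inductively free. The rest of our argument
uses the classification and the tables of restrictions in
\cite[App.~C]{OT}, but no machine computation.

Section \ref{sect:prelim} contains the general tools. In Section
\ref{sect:proof} we reduce Theorem \ref{main} to a statement about
restrictions, verify that statement type by type, and deduce Theorem
\ref{main2}. Most of the work concerns $E_8$.

\section{Recollections and Preliminaries}\label{sect:prelim}

\subsection{Multiarrangements}

Let $\CA$ be a central arrangement in a Euclidean space $X$ of dimension
$d$, with polynomial ring $S$. For $Z\in\CA$ fix a defining form
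$\alpha_Z$. We write $1_\CB$ for the indicator function of
$\CB\subseteq\CA$, and $\delta_Z$ for that of $\{Z\}$.

A \emph{multiplicity} is a function $\nu:\CA\to\BBZ$ with $\nu\ge0$ or
$\nu\le0$. Multiplicities that we compare have the same sign.
Let $D(\nu)$ be the module of rational vector fields $\theta$, regular off
$\CA$, such that along each $Z\in\CA$ the function $\theta(\alpha_Z)$ has
order at least $\nu(Z)$ and $\theta(\beta)$ is regular for
$\beta\perp\alpha_Z$; see \cite{ATW12}. We put $D(\CB)=D(1_\CB)$.
For $\nu\ge0$ this is the usual derivation module. It does not involve the
metric, and what we say about such $\nu$ in \S\S2.1--2.2 also holds for
complex arrangements.

The inner product identifies $D(-\nu)$ with the dual of $D(\nu)$.
We call $\nu$ \emph{free} if $D(\nu)$ is free; its \emph{exponents} are
the degrees of a homogeneous basis. By Saito's criterion, $d$ elements of
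$D(\nu)$ form a basis exactly when their determinant is a nonzero scalar
multiple of $\prod\alpha_Z^{\nu(Z)}$, \cite[\S3.1]{ARSY}.
In rank $2$ all multiplicities are free.

If $\nu$ and $\nu+\delta_Z$ are free, we call this pair an \emph{edge at
$Z$}. We then say that $Z$ is \emph{addable} to $\nu$ and \emph{removable}
from $\nu+\delta_Z$. For any $\nu\ge0$ let $R_Z\nu$ be the Euler
multiplicity of $\nu+\delta_Z$ on $\CA^Z$, \cite{ATW08}, and put
\begin{equation}\label{eq:dual}
R_Z(-\nu-\delta_Z)=-R_Z\nu .
\end{equation}
We call $R_Z\nu$ the \emph{restriction} of the edge. Let $\bar\theta$ be
the orthogonal projection of $\theta$ to $Z$, restricted to $Z$.

\begin{theorem}[{\cite[Thms.~0.4, 0.6]{ATW08}}]\label{thm:edge}
For an edge $(\nu,\nu+\delta_Z)$ there is a homogeneous basis
$\theta_1,\dots,\theta_d$ of $D(\nu)$ such that
$\alpha_Z\theta_1,\theta_2,\dots,\theta_d$ is a basis of
$D(\nu+\delta_Z)$. For any such basis, $\bar\theta_2,\dots,\bar\theta_d$
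is a basis of $D(R_Z\nu)$.
\end{theorem}

This is stated in \cite{ATW08} for $\nu\ge0$. The negative case follows
by taking dual bases: for $i,j\ge2$, the product of the normal components
of $\theta_i$ and $\theta_j^*$ vanishes on $Z$, so the projections are
again dual.

We say that adding $Z$ \emph{raises} the exponent $\deg\theta_1$, and that
removing $Z$ \emph{lowers} the exponent $\deg\theta_1+1$.
For arbitrary $\nu$, the value $R_Z\nu(Y)$ is that exponent of the rank
$2$ localization at $Y$ which is not raised. In particular $R_Z$ commutes
with localization. It is also monotone, since in rank $2$ the module
$D(R_Z\nu)$ is the image of $D(\nu+\delta_Z)$.

The \emph{inductively free} multiplicities form the smallest class which
contains $0$, and which contains $\nu+\delta_Z$ whenever it contains
$\nu\ge0$ and $R_Z\nu$ for an edge $(\nu,\nu+\delta_Z)$. By the
addition-deletion theorem this agrees with \cite[Def.~0.9]{ATW08}.
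Hyperplanes of multiplicity $0$ are ignored. In rank at most $2$ every
$\nu\ge0$ is inductively free. The class is closed under localization and
products, \cite{HRS}.

\subsection{Free Paths}

A \emph{free path} is an increasing sequence of multiplicities in which
consecutive terms form edges. A pair $\nu'\le\nu$ of free multiplicities
is \emph{straight} if $D(\nu')/D(\nu)$ is cyclic. Equivalently, $D(\nu')$
has a homogeneous basis with $\theta_2,\dots,\theta_d\in D(\nu)$.
The \emph{support} of the pair is that of $\nu-\nu'$.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(i)] If $\nu'\le\nu$ is straight, every multiplicity in between is
free. For $Z$ in the support, all edges at $Z$ in between have the
restriction $R_Z\nu'=R_Z(\nu-\delta_Z)$.
\item[(ii)] If $Z$ is both addable to and removable from $\nu$, then
$R_Z(\nu-\delta_Z)\le R_Z\nu$ is straight.
\item[(iii)] Let $\nu'\le\nu$ be free, with exponents that
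\emph{interlace}: $e_1'\le e_1\le e_2'\le\dots\le e_d'\le e_d$.
Then there is a free path from $\nu'$ to $\nu$.
\item[(iv)] Let $\nu'\le\nu$ be free, and suppose that the exponents of
$\nu$ arise by increasing one exponent of $\nu'$ to $e$. If each $Z$ in
the support is removable from $\nu$ and lowers $e$, the pair is straight.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiply $\theta_1$ by the appropriate product of linear forms, and
apply Saito's criterion and Theorem \ref{thm:edge}.

(ii) Take a basis of $D(\nu)$ adapted to the upper edge. Its image
generates $D(R_Z(\nu-\delta_Z))$, and $\bar\theta_2,\dots,\bar\theta_d$
generate $D(R_Z\nu)$.

(iii) Express a basis $(\theta_i)$ of $D(\nu)$ in a basis $(\theta_i')$ of
$D(\nu')$. Split off the nonzero constant entries of the matrix by base
changes. The degrees of the remaining $r\times r$ block still interlace.
After renumbering, $\theta_i$ only involves those $\theta_j'$ with
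$e_j'<e_i$, so the block is triangular. Replacing $\theta_1$ by
$\theta_1'$ gives a free module between $D(\nu)$ and $D(\nu')$.
It equals $D(\nu'')$ for some $\nu''$, because it is determined by its
localizations in codimension one, where $D(\nu')/D(\nu)$ is uniserial.
Now $\nu''\le\nu$ is straight, and we use induction on $r$.

(iv) These exponents interlace. In the notation of (iii) we have $e=e_r$,
and a hyperplane in the support of $\nu''\le\nu$ lowers $e_1$.
If $r\ge2$, then $e_1\le e_r'<e_r$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:square}
Let $Z$ be removable from $\nu$ and let $Z'\ne Z$ be addable to $\nu$.
Suppose that the localization at $Z\cap Z'$ has only two hyperplanes, or
that in this localization the exponent $e$ lowered by $Z$ differs from
the exponent $e'$ raised by $Z'$. Then $\nu-\delta_Z+\delta_{Z'}$ is free.
Opposite edges of the resulting square raise the same exponent, and their
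restrictions form an edge at $Z\cap Z'$. The two edges so obtained have
the same restriction.
\end{lemma}

\begin{proof}
Put $\varphi(\theta)=(\theta(\alpha_{Z'})/\alpha_{Z'}^{\nu(Z')})|_{Z'}$.
Adding $Z'$ amounts to passing to the kernel of $\varphi$, so
$\varphi(D(\nu))$ is free of rank one on $Z'$. We claim that it equals
$\varphi(D(\nu-\delta_Z))$. It suffices to check this in codimension one.
As $\alpha_ZD(\nu-\delta_Z)\subseteq D(\nu)$, only $Z\cap Z'$ matters, and
we may assume that the rank is $2$. The case of two hyperplanes is clear.
Otherwise, a larger image would mean that adding $Z'$ to $\nu-\delta_Z$
raises $e'-1$. But the exponents of $\nu-\delta_Z$ are $e-1$ and $e'$.

Take a basis $(\theta_i)$ of $D(\nu-\delta_Z)$ adapted to the edge at $Z$.
The element $\varphi(\alpha_Z\theta_1)$ cannot generate the common image,
so we may assume that $\varphi(\theta_2)$ does. Subtracting multiples of
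$\theta_2$, we get $\varphi(\theta_i)=0$ for $i\ne2$. Bases for the other
three corners now arise by multiplying $\theta_1$ by $\alpha_Z$, or
$\theta_2$ by $\alpha_{Z'}$, or both. Apply Theorem \ref{thm:edge}.
\end{proof}

\subsection{Coxeter Multiarrangements}

Let $\CA$ be an irreducible Coxeter arrangement in $V$, of rank $\ell$.
Let $n:\CA\to\BBZ$ be $W$-invariant, with $n\ge0$ everywhere or $n<0$
everywhere. If $n$ is not constant, we assume that the type is $B_\ell$ or
$F_4$. There is a homogeneous $W$-invariant \emph{universal vector field}
$\zeta$, meaning that its partial derivatives form a basis of $D(2n)$.
This goes back to Yoshinaga \cite{Y}; see \cite[\S\S2--3]{ATW12} and
\cite{ARSY} for the generality used here. All exponents of $2n$ are thus
equal to
\[
e(\CA)=\frac2\ell\sum_{H\in\CA}n(H).
\]
For constant $n$ this is $nh$, where $h$ is the Coxeter number.

For a flat $X$ and $Z\in\CA^X$, exactly one irreducible component $\CC$ of
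$\CA_Z$ is not contained in $\CA_X$. Define
\[
b_X(Z)=b_X^n(Z)=e(\CC).
\]
Then $b_V=2n$ and $b_X^{-n}=-b_X^n$. Applying the operators $R$ to $2n$
along any flag from $V$ to $X$ gives $b_X$; this will be seen in the next
proof. For $X=V$, the first assertion of (i) below is due to Abe and
Yoshinaga \cite{AY}. For $n=0$, parts (ii) and (iii) concern Ziegler
restrictions, cf.~\cite{HR22}.

\begin{proposition}\label{prop:shift}
Let $X$ be a flat and let $\CB\subseteq\CA^X$ be free.
\begin{enumerate}
\item[(i)] The multiplicity $b_X+1_\CB$ is free, with the exponents of
$\CB$ shifted by $e(\CA)$. If $Z\notin\CB$ and $\CC=\CB\cup\{Z\}$ is free,
then $R_Z(b_X+1_\CB)=b_Z+1_{\CC^Z}$.
\item[(ii)] If $Y\in\CB$ and $\CB^Y=\CA^Y$, then $Y$ is addable to
$b_X+1_\CB$ and raises $e(\CA)+1$.
\item[(iii)] For $Z$, $\CC$ as in (i) and $Y$ as in (ii), the
multiplicities $R_Y(b_X+1_\CB)$ and $R_Y(b_X+1_\CC)$ form an edge at
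$Y\cap Z$. It raises the same exponent as the edge at $Z$ in (i), and its
restriction is $R_{Y\cap Z}(b_Z+1_{\CC^Z})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the moment let $b_X$ denote the iterated restriction of $2n$ along a
flag. We show by induction that the partial derivatives of the iterated
projection $\zeta_X$ of $\zeta$ form a basis of $D(b_X)$.
Suppose this holds for $X$. Since $\deg\zeta\ne0$, Euler's identity gives
$\zeta_X\in D(b_X)$. Let $Z\in\CA^X$, put $b=b_X(Z)$, and choose
orthogonal coordinates $(t,y)$ with $t=\alpha_Z$. Then
\[
\zeta_X=t^{b+1}u\,\partial_t+\sum g_i\,\partial_{y_i},
\]
where $u$ and the $g_i$ are regular along $Z$ and $(b+1)u|_Z\ne0$.
Indeed, the least order of a partial derivative of $\zeta_X(t)$ is $b$.
Moreover, if $n\ge0$ then $\zeta$ is a polynomial equivariant map, so it
preserves all flats and $\zeta_X(t)$ vanishes on $Z$.

For a polynomial vector field $\xi$, the normal component of the
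derivative $\nabla_\xi\zeta_X$ is
\[
t^b\bigl((b+1)\xi(t)u+t\xi(u)\bigr).
\]
Hence $\xi\mapsto\nabla_\xi\zeta_X$ maps $D(\CB)$ isomorphically onto
$D(b_X+1_\CB)$ for every $\CB$. Theorem \ref{thm:edge} for
$\varnothing\subset\{Z\}$ completes the induction, and for
$\CB\subset\CC$ it gives (i). The same argument in the components of a
localization shows that $b_X$ has the values stated above.

For (ii) use the coordinates belonging to $Y$. The leading coefficient in
$t$ of the Jacobian of $\zeta_X$ is $(b+1)u|_Y$ times the Jacobian of
$\zeta_Y$. By Saito's criterion, $u|_Y$ is therefore a Laurent monomial in
the forms defining $\CA^Y$. Choose a basis of $D(\CB)$ consisting of the
Euler field and of $\xi_2,\dots,\xi_d$ with $\xi_i(t)=0$.
As $\CB^Y=\CA^Y$, there are polynomials $f_i$ with $\xi_i(u)=f_iu$ on $Y$.
Then $t\zeta_X$ and the fields $\nabla_{\xi_i}\zeta_X-f_i\zeta_X$ form a
basis of $D(b_X+1_\CB+\delta_Y)$.

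For (iii) choose the $\xi_i$ so that multiplying $\xi_d$ by $\alpha_Z$
gives a basis of $D(\CC)$. We obtain simultaneous bases for a square, as
in the proof of Lemma \ref{lem:square}.
\end{proof}

\subsection{Restrictions of Weyl Arrangements}

Let $\Phi\subset V^*$ be a crystallographic root system with arrangement
$\CA$. For a flat $X$, let $\Phi_X$ be the set of roots vanishing on $X$.
By \cite[Thm.~1.1]{ABCHT}, the arrangement $\CA_I$ of a lower ideal $I$ in
a poset of positive roots is free. Restrictions of $\CA_I$ along roots of
equal height were studied in \cite{MR}. We restrict along maximal roots
of $I$ and let the positive system vary.

\begin{proposition}\label{prop:slab}
For each flat $X$ there are linear forms $\lambda_Z$ on $X$ defining the
hyperplanes $Z\in\CA^X$, such that the arrangements
\[
\CB_X(x)=\{Z\in\CA^X : |\lambda_Z(x)|\le1\}
\]
have the following properties.
\begin{enumerate}
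\item[(i)] $\CB_X(x)$ is free for generic $x\in X$.
\item[(ii)] For generic $x$ on a \emph{wall} $\lambda_Z=\pm1$ we have
$\CB_X(x)^Z=\CB_Z(\pi_Zx)$, where $\pi_Z$ is the orthogonal projection.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a base $J$ of $\Phi_X$, and let $\rho\in X^\perp$ take the value
$1$ on $J$. For generic $x$ the vector $v=\rho+x$ is regular, and
\[
I=\{\alpha\in\Phi: 0<\alpha(v)\le1\}
\]
is an ideal for the positive system of $v$. We have $I\cap\Phi_X=J$, and
the members of $J$ are maximal in $I$. So $\CA_{I\sm K}$ is free for all
$K\subseteq J$. By Theorem \ref{thm:edge} this property is inherited on
restricting to one member of $J$. Here we use that no other root of $I$
vanishes on the intersection of two members of $J$. Hence $(\CA_I)^X$ is
free. It does not depend on $J$, as all bases of $\Phi_X$ are conjugate
under a group fixing $X$ pointwise.

Let $Z\in\CA^X$. Extend $J$ to a base $J\cup\{\beta\}$ of $\Phi_Z$ with
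$\beta(x)>0$. We claim that $Z\in(\CA_I)^X$ if and only if
$\beta(v)\le1$. If $\beta(v)>1$, then all positive roots in
$\Phi_Z\sm\Phi_X$ exceed $1$ at $v$. Suppose that $\beta(v)\le1$, and let
$w$ be the longest element for $J$. Since $\beta(\rho)\le0$, we have
$(w\beta)(v)=\beta(x)-\beta(\rho)>0$. Root strings are unbroken, so $\beta$
and $w\beta$ are joined by a sequence of roots whose successive
differences lie in $\pm J$. The values at $v$ change by $\pm1$, so one of
them lies in $(0,1]$. This proves the claim.

Put
\begin{equation}\label{eq:lambda}
\lambda_Z=\frac{\beta|_X}{1-\beta(\rho)} .
\end{equation}
On the other side of $Z$ the root $\beta$ is replaced by $-w\beta$, which
only changes the sign of $\lambda_Z$. Thus $\CB_X(x)=(\CA_I)^X$, and (i)
follows. In (ii) we have $\beta(v)=1$. So $v$ is also the vector attached
to $Z$, $J\cup\{\beta\}$ and $\pi_Zx$, and both sides equal $(\CA_I)^Z$.
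\end{proof}

As $x$ moves outward along a generic ray, $\CB_X(x)$ decreases from
$\CA^X$ to $\varnothing$, one hyperplane at a time. Hence Weyl
arrangements have the following property.

\begin{enumerate}
\item[(C)] For each flat $X$ there is a nonempty family $\FB_X$ of free
subarrangements of $\CA^X$, such that every member lies on a free path
from $\varnothing$ to $\CA^X$ inside $\FB_X$ whose restrictions belong to
the families $\FB_Z$.
\end{enumerate}

By induction on $\dim X$, property (C) implies that every $\CA^X$ is
inductively free.

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{sect:proof}

\subsection{Proof of Theorem \ref{main}}

By compatibility with products and localization, it suffices to treat the
types $D_\ell$, $B_\ell$, $F_4$, $H_3$, $H_4$ and $E_8$. Let $k\ge0$ be a
$W$-invariant function on $\CA$. In each case we verify (C) and the
following statement.

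\begin{enumerate}
\item[(G)] If $b_X^k+1$ is inductively free for all flats $X$, then so is
$b_X^{k+1}-1$ for all flats $X$.
\end{enumerate}

\subsubsection{Reduction to (C) and (G)}\label{ss:red}
We claim that these two properties imply the inductive freeness of
$b_X^k$, $b_X^k+1$ and $b_X^{k+1}-1$ for all $X$ and $k$.

Suppose that all $b_X^k$ are inductively free. By (C), Proposition
\ref{prop:shift}(i) and induction on $\dim X$, so are all $b_X^k+1_\CB$
with $\CB\in\FB_X$. Then (G) gives the multiplicities $b_X^{k+1}-1$.
Now apply Proposition \ref{prop:shift}(i) with $n=-k-1$ and dualize.
Running through the paths of (C) backwards, again by induction on
$\dim X$, we obtain all $b_X^{k+1}-1_\CB$. These include $b_X^{k+1}$.

It remains to start the induction, so let $k$ vanish on an orbit. If
$k=0$, or if $k$ is supported on the coordinate hyperplanes of $B_\ell$,
then the support of $b_X^k$ is Boolean. Otherwise the type is $B_\ell$ or
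$F_4$, and $k$ is constant on a subarrangement of type $D_\ell$ and zero
elsewhere. If $X$ is a flat of this subarrangement, we use the result for
$D_\ell$. If not, $X$ lies in some $H$ with $k(H)=0$. Then $b_H^k$ is a
constant even multiplicity on an arrangement of type $B_{\ell-1}$, and we
use induction on the rank. This proves the claim.

Taking $X=V$ gives Theorem \ref{main} for $2k$ and $2k+1$. Any other
invariant multiplicity has the form $2k+1_{\CA(\Psi)}$, where $\Psi$ is
the system of long or of short roots. Here we start from the $b_X^k$ as
above, using the paths of (C) for $\Psi$.

\subsubsection{Monomial groups}
Let $r\ge2$, $a\in r\BBZ$, $N\in\BBZ_{\ge0}^d$ and
$P\subseteq\{1,\dots,d\}$. On the arrangement of $G(r,1,d)$ define
$\nu(a,N,P)$ to be $N_i+N_j+1$ on each factor of $x_i^r-x_j^r$, and
\[
m_i=a+rN_i+1+1_P(i)
\]
on $x_i=0$. We require all $m_i\ge0$.

\begin{proposition}\label{prop:monomial}
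If $a\ge0$, then $\nu(a,N,P)$ is inductively free. The same holds for
$r=2$ and $a=-2p<0$, provided the constant multiplicity $2p-1$ is
inductively free in type $D_d$.
\end{proposition}

\begin{proof}
We use the integral formulas of Feigin, Wang and Yoshinaga \cite{FWY}.
Let $G_s(t)$ be the termwise antiderivative of
$t^{a+rs}\prod_j(t^r-x_j^r)^{N_j}$, and put
\[
\theta_s=\sum_iG_s(x_i)\,\partial_i,\qquad x_P=\prod_{i\in P}x_i .
\]
The function $G_s(x_i)$ has order at least $a+rs+rN_i+1$ along $x_i=0$.
For $\epsilon^r=1$, the function
$\theta_s(x_i-\epsilon x_j)=G_s(x_i)-G_s(\epsilon x_j)$ has order at least
$N_i+N_j+1$ along $x_i=\epsilon x_j$.

The fields $\theta_0,\dots,\theta_{d-1}$ are independent at a generic
point. Indeed, a relation would give a nonzero polynomial
$t^{-a-1}\sum c_sG_s(t)$ in $t^r$, of degree less than $d+\sum N_j$, which
vanishes to order $N_i+1$ at each $x_i^r$. By a degree count,
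$x_P\theta_0,\theta_1,\dots,\theta_{d-1}$ is a basis for $\nu(a,N,P)$.

We use induction on $d$ and may assume $d\ge3$. Let $i\notin P$.
Multiplying the first basis element by $x_i^r$ gives a straight pair from
$\nu(a,N,P)$, which passes through $\nu(a,N,P\cup\{i\})$. We start at the
latter if $m_i$ would otherwise be $-1$. The restriction has parameters
$(a+rN_i+r,(N_j)_{j\ne i},\varnothing)$, and $a+rN_i+r\ge0$.

The fields $\theta_s'=\theta_{s+1}-x_i^r\theta_s$ are those for the vector
$N'$ obtained by increasing $N_i$ by one. The upper end of our straight
pair has the basis $x_P\theta_0',\theta_1',\dots,\theta_{d-2}',\theta_1$.
So it forms a straight pair with $\nu(a,N',P)$. The restriction at
$x_i=\epsilon x_j$ is in our family: $a$ and $P$ are unchanged, $i$ is
dropped, and $N_j$ becomes $N_i+N_j+1$.

Reversing these moves, we reduce to the case that each $i$ satisfies
either $i\in P$ and $m_i=0$, or $i\notin P$ and $N_i=0$. If $a=-2p<0$,
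only the first alternative is possible, and we have reached the constant
multiplicity $2p-1$ in type $D_d$. If $a\ge0$, we have reached
$\nu(a,0,\varnothing)$. For $a\ge r$, the pair
$\nu(a-r,0,\varnothing)\le\nu(a,0,\varnothing)$ is straight, with
restrictions $\nu(a,0,\varnothing)$ in dimension $d-1$. Finally,
$\nu(0,0,\varnothing)$ is the simple arrangement of $G(r,1,d)$, which is
supersolvable and hence inductively free.
\end{proof}

Now consider $B_\ell$ and $D_\ell$. Let $k+1$ have the value $p$ on the
hyperplanes $x_i=\pm x_j$ and the value $q$ on the coordinate hyperplanes,
with $q=0$ in type $D_\ell$. On a flat $X$, some $w_0$ coordinates vanish,
and the others agree up to sign in blocks of sizes $w_1,\dots,w_d$.
The values of $b_X^{k+1}$ are $p(w_i+w_j)$ and $2q+2p(w_0+w_i-1)$. Thus
$b_X^{k+1}-1=\nu(a,N,P)$ for $r=2$ and
\[
a=2q+2p(w_0-1),\qquad N_i=pw_i-1,\qquad P=\{i:a+2N_i+1=-1\}.
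\]
Here $P$ indexes the coordinate hyperplanes missing from $\CA^X$. If
$a<0$, the type is $D_\ell$ and $a=-2p$. In that case $2p-1=2k+1$ is
inductively free in type $D_d$, by the hypothesis of (G) and localization.
So (G) follows from Proposition \ref{prop:monomial}.

\subsubsection{The groups $F_4$, $H_3$ and $H_4$}
Statement (G) is trivial for $X=V$ and for $\dim X\le2$. Let $H$ be a
hyperplane in type $F_4$ or $H_4$. Then $\CA\sm\{H\}$ is free, by
\cite[App.~C]{OT} and the deletion theorem. By Proposition
\ref{prop:shift}(i) and duality, $H$ is removable from and addable to
$2k+1$. Lemma \ref{lem:path}(ii) shows that $b_H^k+1\le b_H^{k+1}-1$ is
straight. As $\dim H=3$, this gives (G).

It remains to prove (C) in type $H$. For $\dim X\le3$ let $\FB_X$ consist
of all arrangements which lie on a free path from $\varnothing$ to
$\CA^X$. We write ``by interlacing'' for an application of Lemma
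\ref{lem:path}(iii). In type $H_3$, take the five mirrors through a
fivefold axis, and one further orbit of five under the group they
generate. This is a supersolvable arrangement with exponents $1,4,5$.
By interlacing it is joined to $\CA$, whose exponents are $1,5,9$.

\begin{lemma}
In type $H_4$ there is a free path from $\varnothing$ to $\CA$ with all
restrictions in the families $\FB_H$.
\end{lemma}

\begin{proof}
Projectively, $\CA^H$ consists of $31$ lines with $12$ points on each, and
its exponents are $1,11,19$, \cite[App.~C]{OT}. Suppose that
$\CC\subseteq\CA^H$ \emph{covers}, that is, passes through all these
points. By the deletion theorem, every $\CC'$ with
$\CC\subseteq\CC'\subseteq\CA^H$ is then free, with exponents
$1,11,|\CC'|-12$.

Let $g=(1+\sqrt5)/2$. Give the roots squared length $2$ and fix a root
$\gamma$. The \emph{level} $|(\alpha,\gamma)|$ takes the values
$0,g^{-1},1,g,2$ on $15,12,20,12,1$ hyperplanes. Level $0$ is an
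arrangement $\CM$ of type $H_3$. The roots with $(\alpha,\gamma)=g^{-1}$
form an icosahedron, and those with $(\alpha,\gamma)=1$ a dodecahedron.
Let $\CN$ consist of the levels $0$ and $g^{-1}$.

Every subsystem $I_2(5)$ meets $\CN$, since $2\sin18^\circ=g^{-1}$.
Every subsystem $A_2$ has levels of the form $c,c',c+c'$, so it meets
$\CN$ unless it contains $\gamma$. It follows that every parabolic
subsystem of rank $3$ meets $\CN$. We add the hyperplanes by increasing
level, applying the addition theorem at each step.

\emph{Level $0$.} Follow a free path to $\CM$. The restrictions lie in a
pencil of six lines, and we must join this pencil to $\CA^H$. The normals
of $\CA^H$ are the $31$ axes of the icosahedron whose vertices are the
cyclic permutations of $(0,\pm1,\pm g)$. Take the pencil to have normals
$(x,y,0)$; their slopes are $0,\infty,\pm g,\pm g^{-2}$. Add normals
$(x,y,1)$ as follows.
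\[
\begin{array}{lcl}
\hline
(x,y) & c & \text{exponents after this row}\\ \hline
(\pm g,0),\ (0,\pm g^2),\ (g^2,\pm g) & 0 & 1,5,6\\
(-g^2,\pm g) & 1 & 1,6,7\\
(0,\pm g^{-1}) & 2 & 1,7,8\\
(1,\pm1) & 3 & 1,8,9\\
(-1,\pm1),\ (0,0) & 4 & 1,9,11\\ \hline
\end{array}
\]
Here $c$ counts the slopes, other than the six above, from the new point
to the earlier ones. So the restriction has exponents $1,5+c$.
From $1,9,11$ we reach $\CA^H$ by interlacing.

\emph{Level $g^{-1}$.} Add six pairwise non-antipodal vertices, and then
the other six. Two non-antipodal vertices are exchanged by a reflection in
$\CM$. So the first six restrictions equal the trace of $\CM$ on $H$,
which is of type $H_3$. The antipode contributes the polar line of a
fivefold axis. It meets the trace in ten points, giving exponents $1,6,9$.
Thus $\CN$ has exponents $1,6,9,11$.

The arrangement $\CN^H$ contains all six lines of type $I_2(5)$ and five
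of the ten lines of type $A_2$. Adjoining the other five gives a covering
arrangement, because a rank $2$ irreducible subsystem orthogonal to
$\alpha_H$ meets $\CN$. Its exponents are $1,9,11$, and it is joined to
$\CN^H$ by interlacing.

\emph{Level $1$.} The trace of $\CN$ on $H$ covers. It misses ten lines.
Three come from orthogonal roots of level $g$. The other seven come from
the vertices of the dodecahedron at graph distance $3$ or $5$ from
$\alpha_H$. So the trace has exponents $1,9,11$, and by interlacing it is
joined to the trace of $\CM$. If $c$ of the seven vertices have been
added, the restriction has exponents $1,11,9+c$.

Rest the dodecahedron on a face and add its four layers of five vertices
in turn. On these layers $c=0,2,5,7$. The exponents become successively
\[
1,9,11,11;\qquad 1,11,11,14;\qquad 1,11,14,16;\qquad 1,11,16,19 .
\]

\emph{Levels $g$ and $2$.} No two of these thirteen roots are orthogonal,
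and each irreducible subsystem of rank $2$ has a root of level at most
$1$. So all remaining restrictions equal $\CA^H$.
\end{proof}

\subsubsection{The group $E_8$}
Fix $k$ and assume the hypothesis of (G). All constructions below are made
simultaneously for $n=k$ and $n=-k-1$. Call such a multiplicity
$\nu=(\nu^n)$ \emph{low} if $\nu^k$ is inductively free, and \emph{high}
if $-\nu^{-k-1}$ is inductively free. We know that all $b_X+1$ are low,
and we must show that they are high.

Lowness passes upward along a free path with low restrictions.
By \eqref{eq:dual}, highness passes downward along a free path with high
restrictions. In dimension $3$ the condition on restrictions is automatic.

The letter $J$ denotes a base of a parabolic subsystem, with flat $X_J$.
Only $|J|\le5$ needs attention. Every hyperplane of $\CA^{X_J}$ has the
form $Z=X_{J\cup z}$, and its \emph{type} is that of $J\cup z$. When
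quoting the \emph{value} of a multiplicity at $Z$, we subtract $b(Z)$.
When quoting exponents we subtract $nh$, where $h$ is the Coxeter number
of $E_8$ or of the relevant component of a localization. Since $R$
commutes with localization, values at $Z$ can be computed within the
component of $z$.

Table \ref{tab:E8} and the counts of hyperplanes used below are taken from
\cite[\S6.4, App.~C]{OT}.

\begin{table}[ht]
\begin{tabular}{ll@{\qquad\qquad}ll}\hline
$J$ & $\exp\CA^{X_J}$ & $J$ & $\exp\CA^{X_J}$\\ \hline\hline
$\varnothing$ & $1,7,11,13,17,19,23,29$ & $A_3$ & $1,7,9,11,13$\\
$A_1$ & $1,7,11,13,17,19,23$ & $A_1^4$, $A_2A_1^2$ & $1,7,11,13$\\
$A_1^2$ & $1,7,11,13,17,19$ & $A_2^2$ & $1,7,11,11$\\
$A_2$ & $1,7,11,13,14,17$ & $A_3A_1$ & $1,7,9,11$\\
$A_1^3$ & $1,7,11,13,17$ & $A_4$ & $1,7,8,9$\\
$A_2A_1$ & $1,7,11,13,14$ & $D_4$ & $1,5,7,11$\\ \hline
\end{tabular}
\medskip
\caption{Restrictions in type $E_8$.}\label{tab:E8}
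\end{table}

For $j\in J$ put $X=X_{J\sm j}$ and $Y=X_J$, and define
\[
\tau(J,j)=R_Y(b_X+1).
\]
Call $\tau(J,j)$ \emph{major} if $j$ lies in a component of $J$ of largest
rank. Proposition \ref{prop:shift} gives the following facts.

\begin{enumerate}
\item[(T1)] $\tau(J,j)$ is free, with the exponents of $\CA^X$ other than
$1$. Its value at $Z=X_{J\cup z}$ is $m-1$, where $m$ is the number of
hyperplanes of $\CA^X$ containing $Z$. We have $m>2$ exactly when $j$ and
$z$ lie in one component of $J\cup z$.
\item[(T2)] Suppose that $m>2$, and that the exponents for
$(J\sm j)\cup z$ arise from those for $J\sm j$ by omitting $e$. Then $Z$
is removable from $\tau(J,j)$ and lowers $e$. The restriction is
$\tau(J\cup z,j)$.
\end{enumerate}

\begin{lemma}\label{lem:axial}
Every $\tau(J,j)$ is low. If every major $\tau(J,j)$ is high, then
{\rm(G)} holds.
\end{lemma}

\begin{proof}
Let $L$ be the line in $X$ normal to $Y$. Call $\CB$ \emph{axial} for $Y$
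if $Y\in\CB$ and $\CB=\CB_X(x)$, where $x$ lies in a chamber of the walls
of Proposition \ref{prop:slab} whose closure meets $L$.

Given such a chamber, choose a generic ray from $0$ through it, close to
$L$. Follow the ray until it meets a wall of $Y$. By compactness, we get a
chain of axial arrangements $\CB_0\subset\dots\subset\CB_s=\CA^X$ through
$\CB$, with $\CB_0\sm\{Y\}$ free. The endpoint projects close to $0\in Y$.
So Proposition \ref{prop:slab}(ii) gives $\CB_0^Y=\CA^Y$, and hence
$\CB_i^Y=\CA^Y$ for all $i$. If $\CB_i=\CB_{i-1}\cup\{Z\}$, then $\CB_i^Z$
is axial for $Y\cap Z$, because $\pi_ZL$ is the line in $Z$ normal to
$Y\cap Z$.

Put $\kappa(\CB)=R_Y(b_X+1_\CB)$. By Proposition \ref{prop:shift} and
Lemma \ref{lem:path}(ii), in the sequence
\begin{equation}\label{eq:axial}
b_Y+1\ \le\ \kappa(\CB_0)<\kappa(\CB_1)<\dots<\kappa(\CB_s)=\tau(J,j)
\end{equation}
the first pair is straight and the others are edges. The restrictions in
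the straight pair have the form $\tau(J\cup z,z)$. Those of the other
edges have the form $\kappa(\CB_i^Z)$. By induction on the dimension, all
$\kappa(\CB)$ are low.

By (T1), only hyperplanes which enlarge the component of $j$ occur in
\eqref{eq:axial}. So if $\tau(J,j)$ is major, all restrictions lie on
sequences \eqref{eq:axial} that end in major multiplicities. A second
induction shows that all terms of these sequences are high, including
$b_Y+1$. For $Y=V$ there is nothing to prove.
\end{proof}

An \emph{alternating signing} $\sigma$ of $J$ gives each root a sign, with
opposite signs on adjacent roots.

\begin{lemma}\label{lem:alt}
For alternating signings with $|J|\le5$ there are free multiplicities
$\mu(\sigma)$ on $Y=X_J$ such that $\mu(\varnothing)=2n+1$ and the
following holds for all $j\in J$, with $\nu=\mu(\sigma\sm j)$.
If $j$ is positive, then $Y$ is removable from $\nu$ and
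$\mu(\sigma)=R_Y(\nu-\delta_Y)$. If $j$ is negative, then $Y$ is addable
to $\nu$ and $\mu(\sigma)=R_Y\nu$.

If $\sigma$ has $s$ positive and $t$ negative roots, the exponents of
$\mu(\sigma)$ are those of $E_8$ without the $s$ largest and the $t$
smallest.
\end{lemma}

\begin{proof}
If all signs are positive, then $J$ has type $A_1^s$, and we take
$\mu(\sigma)=b_Y+1$. The required edges exist by Table \ref{tab:E8} and
Proposition \ref{prop:shift}(i). The negative case is dual.

Otherwise choose $j$ positive and $j'$ negative. We apply Lemma
\ref{lem:square} to $\mu(\sigma\sm\{j,j'\})$. It gives both edges, and it
shows that $j$ and $j'$ yield the same multiplicity. As the pair is
arbitrary, all roots of $J$ yield the same multiplicity.

To check the hypothesis of that lemma, run this induction in all
irreducible parabolic subsystems as well. In such a subsystem, let $d(j)$
be the exponent lost at the last step when its simple arrangement is
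restricted along the roots having the sign of $j$, with $j$ taken last.
Opposite edges of a square change the same exponent. Hence
\begin{equation}\label{eq:rule}
\text{a positive $j$ lowers $d(j)$, and a negative $j$ raises $h-d(j)$.}
\end{equation}
If $j$ and $j'$ lie in different components of $J$, the localization in
question has two hyperplanes. Otherwise we need $d(j)+d(j')\ne h$ in their
component. In type $A_m$ the sum is $m+2=h+1$. In type $D_4$ it is
$5+3\ne6$. In type $D_5$ it is $5+4$ or $5+5$, while $h=8$.
The exponents in $E_8$ follow from \eqref{eq:rule}.
\end{proof}

We call the $\mu(\sigma)$ \emph{alternating multiplicities}, and record
four properties.
\begin{enumerate}
\item[(A1)] By \eqref{eq:dual}, $\mu(\sigma)$ is high if and only if
$\mu(-\sigma)$ is low.
\item[(A2)] If $j$ is negative, then $\tau(J,j)\le\mu(\sigma)$ by
monotonicity. Equality holds if $j$ is the only negative root.
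\item[(A3)] Reversing a component of type $A$ changes neither $\mu$ nor
$\tau$, since the longest element of that component fixes $X_J$ pointwise.
\item[(A4)] If the component of $z$ in $J\cup z$ has type $A$ and contains
$t$ negative roots, then $\mu(\sigma)$ has the value $t+1$ at
$X_{J\cup z}$, by \eqref{eq:rule}.
\end{enumerate}

The next two lemmas deal with the flats of type $A_2^2$ and $A_4$.
Let $J$ have type $A_2A_1$ or $A_2^2$, and let $j$ lie in a component $C$
of type $A_2$. Call $X_{J\cup z'}$ \emph{critical} if $C\cup z'$ is a
component of $J\cup z'$ of type $A_3$. There are $15$, respectively $9$,
critical hyperplanes.

\begin{lemma}\label{lem:critical}
In this situation let $\tau=\tau(J,j)$ and $Z=X_{J\cup z}$, where $z$ is
adjacent to $J\sm C$. Suppose that $Z$ is addable to $\tau$ and raises
$7$. Suppose also that $Z$ raises the smaller exponent in each
localization at $Z\cap Z'$, for $Z'$ critical, which has more than two
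hyperplanes.

Then there is a free path from $\tau(J\cup z,z)$ to $R_Z\tau$, consisting
of a straight pair that raises $7$, followed by further edges. The path
can be chosen so that none of these further edges is at a prescribed
hyperplane of $\CA^Z$.
\end{lemma}

\begin{proof}
We examine \eqref{eq:axial}. Let $p$ be the point where $L$ meets the wall
of $Y$, and let $\tilde Z\ne Y$ be in $\CA^X$. Then
$\lambda_{\tilde Z}(p)=0$ unless $\tilde Z\cap Y$ enlarges $C$, necessarily
to type $A_{w+2}$ with $1\le w\le3$. In the usual coordinates of this
component, $X$ has blocks of sizes $2,1,w$, on which $p$ has the entries
$\pm(\frac12,-1,0)$. By \eqref{eq:lambda}, the two hyperplanes involving
the last block have $|\lambda(p)|=1/(w+2)$ and $2/(w+1)$.

Thus $|\lambda_{\tilde Z}(p)|<1$, except for one $\tilde Z$ above each
critical hyperplane, for which equality holds. The edges above
$\kappa(\CB_0)$ are therefore at distinct critical hyperplanes. By ending
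the ray on the appropriate side of a wall through $p$, we can avoid any
given one of them. We always avoid at least one.

Let $Z'$ be critical. If the localization at $Z\cap Z'$ has more than two
hyperplanes, this flat has type $A_5$, $A_6$, $D_5$ or $D_6$. (Type $E_6$
has no parabolic subsystem $A_3A_2$.) In all cases $Z'$ is the only
critical hyperplane containing $Z\cap Z'$. The local exponents of $\tau$
are $2,3$ in type $A$, and $3,4$ in type $D$. Removing $Z'$ lowers the
larger one, since restrictions of rank $2$ have three lines in type $A$
and at most four in type $D$.

So Lemma \ref{lem:square} applies successively as we descend from $\tau$
to $\kappa(\CB_0)$. It shows that $Z$ is addable to $\kappa(\CB_0)$,
raising $7$, and it gives a free path from $R_Z\kappa(\CB_0)$ to $R_Z\tau$.
Its edges are at the distinct hyperplanes $Z\cap Z'$, so we can avoid any
one of these.

The straight pair $b_Y+1\le\kappa(\CB_0)$ raises the exponent $1$ to
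$22-s$ with $s\le14$, respectively to $16-s$ with $s\le8$. Both numbers
exceed $7$. Take a basis $\theta_1,\theta_2,\dots$ of $D(b_Y+1)$ adapted
to this pair, with $\theta_2$ of exponent $7$. Subtracting multiples of
$\theta_2$, we arrange that $\theta_i\in D(\kappa(\CB_0)+\delta_Z)$ for
$i\ge3$. Adding $Z$ to $b_Y+1$ raises $1$. So these $\bar\theta_i$ and one
element of exponent $7$ form a basis for $R_Z(b_Y+1)=\tau(J\cup z,z)$.
Hence $\tau(J\cup z,z)\le R_Z\kappa(\CB_0)$ is straight and raises $7$.
\end{proof}

\begin{lemma}\label{lem:special}
\begin{enumerate}
\item[(i)] Let $J$ have type $A_2^2$ or $A_4$, let $J\sm z$ have type
$A_2A_1$, and let $z$ be negative in the alternating signing $\sigma$.
There is a free path from $\tau(J,z)$ to $\mu(\sigma)$. Each of its
restrictions is low, and is the start of a free path to an alternating
multiplicity.
\item[(ii)] Let $J$ have type $A_5$, with middle root $u$. There is a free
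path from $\tau(J,u)$ to the alternating multiplicity with two negative
roots.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the other negative root of $\sigma$ in (i). We apply Lemma
\ref{lem:critical} to $\tau(J\sm z,j)=\mu(\sigma\sm z)$ and $Z=X_J$.
By \eqref{eq:rule}, $Z$ raises $7$ globally, $2$ in type $A_5$, and $3$ in
type $D_5$. So we get a path from $\tau=\tau(J,z)$ to $\mu(\sigma)$.

Let $U=X_{J\cup u}$ be in the support of $\tau\le\mu(\sigma)$. For a
suitable choice of path, $U$ is in the support of the initial straight
pair. Hence $U$ is addable to $\tau$ and raises $7$, so that
$\eta=R_U\tau$ has exponents $11,13,14$. By (A3) we may assume that all
neighbours of $u$ are negative. Then $\eta'=R_U(\mu(\sigma)-\delta_U)$ is
alternating, with exponents $11,13,17$.

A restriction at $U$ along any of our paths lies between $\eta$ and
$\eta'$. So it has exponents $11,13,e$ with $14\le e\le17$, and by
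interlacing it lies on a free path from $\eta$ to $\eta'$. It remains to
show that $\eta$ is low.

By (T1) and (A4), $U$ has type $D_5$, $A_5$ or $A_3A_2$, and in the last
case $z$ lies in the component $A_2$. All hyperplanes of type $A_5$ do
occur, the two values being $2$ and $3$. In type $D_5$ we may take $u$
adjacent to $z$, by (A3). Then (T2) gives $\tau(J\cup u,z)\le\eta$. The
former has exponents $7,11,13$, so $\eta$ is low by interlacing.

In the other two types, each value of $\eta$ is a local exponent of
$\tau$. This gives the following bounds on the hyperplanes of $\CA^U$.
\[
\begin{array}{l|cccc|cccccc}
& \multicolumn{4}{c|}{U\text{ of type }A_5}
& \multicolumn{6}{c}{U\text{ of type }A_3A_2}\\ \hline
\text{type} & A_5A_1&A_6&D_6&E_6 & A_3A_2A_1&A_3^2&A_4A_2&D_4A_2&A_6&D_6\\
\text{number} & 3&6&3&1 & 2&4&4&2&4&1\\
\text{bound} & 1&3&4&5 & 1&2&2&2&3&4
\end{array}
\]
In both cases the bounds add up to $38=11+13+14$, so all are attained.
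Hence $U$ raises the smaller exponent in every localization of rank $2$
with more than two hyperplanes. Moreover, in type $A_5$ the multiplicity
$\eta$ is the same for both types of $J$. So we may take $J$ of type
$A_2^2$ and apply Lemma \ref{lem:critical} to $\tau$ and $U$. We get a
free path from $\tau(J\cup u,u)$ to $\eta$. As $\dim U=3$, it follows that
$\eta$ is low. Continuing this path to $\eta'$ proves (ii).
\end{proof}

\begin{lemma}\label{lem:altlow}
Every alternating multiplicity is low and high.
\end{lemma}

\begin{proof}
By (A1) it suffices to prove lowness. We use induction on $\dim X_J$, and
then on the number $t$ of negative roots. For $t\le1$ use (A2), Lemma
\ref{lem:axial} and the hypothesis of (G).

\emph{Suppose that $J$ contains a subdiagram $D_4$.} The restriction of
$\CA$ to the flat of this subdiagram is the arrangement of type $F_4$.
Its two orbits are the hyperplanes of types $D_4A_1$ and $D_5$. By (T1)
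and duality, for $n=k$ the two alternating multiplicities equal $2k+1$ on
the first orbit, and $8k+3$ or $8k+5$ on the second. By \S\ref{ss:red}
for $F_4$, an odd invariant multiplicity $2k'+1$ is inductively free, and
so are its restrictions $b_H^{k'}+1$ and $b_H^{k'+1}-1$. This covers
$\mu(\sigma)$.

\emph{Suppose that an isolated root $j$ is negative.} Change its sign to
get $\sigma'$. By Lemma \ref{lem:path}(ii), the pair
$\mu(\sigma')\le\mu(\sigma)$ is straight. This suffices if $|J|=5$.
Otherwise let $Z=X_{J\cup z}$ be in the support, so that $z$ is adjacent
to $j$. The restriction at $Z$ is
\[
R_Z\mu(\sigma')=R_Z(\mu(\sigma)-\delta_Z).
\]
It is alternating if all other neighbours of $z$ have the same sign.
By (A3) this can be arranged, unless $z$ is the centre of a component
$D_4$ whose other two leaves have opposite signs. In that case the value
of $\mu(\sigma')$ at $Z$ is $3$, by (T1), and the value of $\mu(\sigma)$
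is $6-3=3$, by duality. So $Z$ is not in the support.

\emph{Suppose that all isolated roots are positive, and that a component
$A_3$ or $A_5$ has negative ends.} Change all signs in this component to
get $\sigma'$. After deleting one end, $\sigma$ and $\sigma'$ give the
same multiplicity, by (A3). So $\mu(\sigma')\le\mu(\sigma)$ is again
straight. If $|J|\le4$, then $J$ has type $A_3$ or $A_3A_1$, and the
difference has total $16$ or $12$. Exactly that many hyperplanes have $z$
adjacent to an end of the $A_3$, and by (A4) they are all in the support.
Their restrictions $R_Z\mu(\sigma')$ are alternating.

\emph{In the remaining cases $t=2$.} The type of $J$ is then $A_2^2$,
$A_4$, $A_5$, $A_2^2A_1$, $A_4A_1$ or $A_3A_2$. Lemma \ref{lem:special}
covers the first three. In the other three there is a negative $j$ with
$J\sm j$ of type $A_2A_1^2$. Then $\tau(J,j)\le\mu(\sigma)$ have the
interlacing exponents $7,11,13$ and $11,13,17$.
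\end{proof}

\begin{lemma}\label{lem:major}
Every major $\tau(J,j)$ is high.
\end{lemma}

\begin{proof}
We use induction on the dimension. If $J\sm j$ has type $A_1^s$, then
$\tau(J,j)$ is alternating. If $J\sm j$ has type $A_2A_1^2$, let $j$ and a
root of this $A_2$ not adjacent to $j$ be negative, and all other roots
positive. Then $\tau(J,j)$ lies below this alternating multiplicity, and
is high by interlacing. The multiplicities $\tau$ in Lemma
\ref{lem:special} are high, by that lemma and Lemma \ref{lem:altlow}.

In every other case we replace $j$ by a root $j'$ of the same component
which is not a leaf. The arrows below lead from the type of $J\sm j$ to
that of $J\sm j'$. Each line ends in a case already treated.
\[
\begin{array}{ll@{\qquad}ll}
\hline
J & & J &\\ \hline
A_3 & A_2\to A_1^2 & A_3A_2 & A_2^2\to A_2A_1^2\\
A_3A_1 & A_2A_1\to A_1^3 & A_4A_1 & A_3A_1\to A_2A_1^2\\
A_4 & A_3\to A_2A_1 & D_4A_1 & A_3A_1\to A_1^4\\
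D_4 & A_3\to A_1^3 & A_5 & A_4\to A_3A_1\to A_2^2\\
 & & D_5 & A_4\text{ or }D_4\to A_3A_1\to A_2A_1^2\\ \hline
\end{array}
\]
We claim that $\tau(J,j)\le\tau(J,j')$. Compare the numbers $m$ of (T1)
when the component $K$ of $z$ contains $j$. If $K$ has type $A$, both are
$3$. If $K$ has type $D$, then $m\le4$, with equality for $j'$ because
$K\sm\{j',z\}$ is disconnected. If $K$ has type $E_6$, then
$m=3,4,4,5,6$ for $J\sm j$ of type $D_4$, $A_4$, $A_3A_1$, $A_2A_1^2$,
$A_2^2$, respectively. This proves the claim.

By Table \ref{tab:E8}, each arrow changes one exponent. So the cases with
$|J|=5$ follow by interlacing. In the four cases on the left, the new
exponent is $19$, $17$, $14$, $17$, respectively. The comparison above
shows that a hyperplane in the support has type $D_4$, $D_4A_1$, $D_5$,
$D_5$. Using (A3) in the third case, $(J\sm j')\cup z$ has type $A_1^3$,
$A_1^4$, $A_2A_1^2$, $A_2A_1^2$. By (T2) and Lemma \ref{lem:path}(iv), the
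pair $\tau(J,j)\le\tau(J,j')$ is straight, with restrictions
$\tau(J\cup z,j')$. These are major, hence high by induction.
\end{proof}

Lemmas \ref{lem:axial} and \ref{lem:major} give (G) in type $E_8$, and
Theorem \ref{main} is proved.

\subsection{Proof of Theorem \ref{main2}}

We may assume that $W$ is irreducible of rank at least $3$. Coxeter groups
are covered by Theorem \ref{main}. For $G(r,1,\ell)$ we have
$k\omega+1=\nu(0,(k,\dots,k),\varnothing)$, which is inductively free by
Proposition \ref{prop:monomial}.

The remaining groups are $G(r,r,\ell)$ with $r,\ell\ge3$, $G_{24}$,
$G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$. For these,
$\exp\CA^H\not\subseteq\exp\CA$ for all $H$, \cite[\S3.1]{HR15}. So no
deletion $\CA\sm\{H\}$ is free. For well-generated $W$ and every
$\CB\subseteq\CA$ there is an isomorphism of modules
$D(\CB)\cong D(k\omega+1_\CB)$, \cite[\S3]{HMRS}; see also \cite{ARSY}.
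Hence no hyperplane is removable from $k\omega+1$, and this multiplicity
is not inductively free. \qed

\end{document}
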